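\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{\mathsf T}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\noindent{\LARGE\bf Classification of well-posed linear dispersive equations of arbitrary order\par}

\vspace{4mm}\noindent\hspace*{8mm}\parbox{0.87\textwidth}{\small
The Cauchy problem on the line is studied for linear dispersive equations of any order $r\geqslant2$ with smooth bounded complex coefficients depending on the space variable. Gauging the coefficients one after another by frequency-dependent multipliers produces $r-1$ densities. We prove that one inequality for their integrals is necessary and sufficient for forward well-posedness in $L^2$, and that its logarithmic version is necessary and sufficient in $H^\infty$. For the two-sided problem the inequality splits into $r-1$ explicit conditions of Takeuchi--Mizohata type.}
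\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Higher-order dispersive equations describe water waves, vortex filaments and optical pulses. Their linearizations have variable coefficients, and for these linear equations even the existence of an evolution is a delicate matter. The leading term neither damps nor amplifies high frequencies, so the outcome is decided by the terms of lower order.

We determine which equations of the class
\begin{equation}\label{eq:general}
u_t=\sum_{j=0}^rA^j(x)\,\p_x^ju,\qquad x\in\R,
\end{equation}
have a well-posed Cauchy problem. The order $r\geqslant2$ is arbitrary. The coefficients belong to the algebra $\B$ of smooth complex-valued functions that are bounded together with each of their derivatives. The equation is dispersive, meaning that $i^{r-1}A^r$ is real and bounded away from zero. No decay, periodicity or sign condition is imposed on the other coefficients.

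The question goes back to Takeuchi~\cite{take} and Mizohata~\cite{mizo}, and it has been answered one order at a time. For $r=2$, Mizohata showed that two-sided well-posedness in $L^2$ is equivalent to the boundedness of a certain primitive. Ichinose~\cite{ichi} showed that in $H^\infty$ this primitive may grow logarithmically. Tarama~\cite{tara95,tara97} found the $L^2$ criterion for $r=3$. For $r=4$ it was obtained by Mizuhara~\cite{mizu} and completed by Tarama~\cite{tara11}. The competition between dispersion and anti-diffusion in real third-order equations was analyzed in~\cite{akhu,ambr}. For general $r$, the case of constant coefficients is treated in~\cite{tana}. Ascanelli, Boiti and Zanghirati, who also allow dependence on~$t$, proved that pointwise decay conditions are sufficient in $H^\infty$~\cite{asca12} and that a condition on the subleading coefficient is necessary~\cite{asca16}. We know of no necessary and sufficient condition on the line for $r\geqslant5$ in $L^2$, or for $r\geqslant3$ in $H^\infty$.

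Here such conditions are established for every $r$, in both spaces, and for both the forward and the two-sided problem. They are expressed through one explicitly computable function $\Gamma(k)$, the largest logarithmic gain in amplitude that a wave of frequency $k$ can acquire within unit time. The forward problem is well posed in $L^2$ exactly when $\Gamma$ is bounded, and in $H^\infty$ exactly when $\Gamma(k)=O(\log|k|)$. In the forward problem dissipation of one order may compensate amplification of another, and the criterion accounts for this.

Our first two gauges are those used in the group classification of linear evolution equations by Bihlo and Popovych~\cite{bihl}. They treat all orders at once by gauging the coefficients from the top down for as long as equivalence transformations permit, and they bound the remaining unknowns by evaluating the classifying equations at finitely many points. With point transformations the gauging stops at $(A^r,A^{r-1})=(1,0)$. We continue it with multipliers that depend on the frequency, until only a bounded potential is left. The size of the accumulated multiplier gives a classifying inequality, which for the two-sided problem we split by evaluation at $r-1$ frequencies. The classification of subalgebras in~\cite{bihl} is not needed here. Frequency-dependent gauges for $r=3,4$ already occur in~\cite{mizu,tara95}, and testing well-posedness on wave packets follows~\cite{mizo}.

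Section~\ref{sec:abstract} recalls two abstract criteria of well-posedness. The gauging is carried out in Section~\ref{sec:gauge}. Necessity of the conditions is proved in Section~\ref{sec:nec}, and the estimates needed for sufficiency in Section~\ref{sec:res}. Section~\ref{sec:class} contains the classification, a comparison with the known low-order cases, and examples. Section~\ref{sec:concl} discusses the scope of the results.

\section{Abstract criteria of well-posedness}\label{sec:abstract}

Put $D=-i\p_x$. As shown in Section~\ref{sec:gauge}, it suffices to consider the equations
\begin{equation}\label{eq:P}
u_t+iPu=0,\qquad P=\sum_{j=0}^ra_j(x)D^j,\quad a_j\in\B,\quad a_r=1.
\end{equation}
The norms of $L^2=L^2(\R)$ and $H^m=H^m(\R)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_m$, and $H^\infty=\bigcap_mH^m$. The operator $P$ with domain $H^r$ is closed in $L^2$, and the domain of $P^n$ is $H^{rn}$. We write $R(\lambda)=(P-\lambda)^{-1}$. The superscript $\T$ denotes the transpose with respect to the bilinear form $\int fg\dd x$.

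\begin{definition}
The equation~\eqref{eq:P} is \emph{forward well posed in $L^2$} if $-iP$ generates a $C_0$-semigroup on $L^2$. It is \emph{forward well posed in $H^\infty$} if for each initial value in $H^\infty$ it has a unique solution in $C^1([0,\infty);H^\infty)$. It is \emph{two-sided well posed} if the corresponding property holds in both directions of time.
\end{definition}

We use two known theorems, stated for the generator $-iP$. The first is due to Gomilko~\cite{gomi} and to Shi and Feng~\cite{shif}.

\begin{theorem}\label{thm:GSF}
Suppose that $R(\lambda)$ exists for $\Im\lambda\geqslant\gamma_0>0$ and
\[
\int_\R\big(\|R(\tau+i\gamma)f\|^2+\|R(\tau+i\gamma)^\T f\|^2\big)\dd\tau\leqslant\frac C\gamma\|f\|^2
\]
for all $\gamma\geqslant\gamma_0$ and $f\in L^2$. Then $-iP$ generates a $C_0$-semigroup.
\end{theorem}

The second is Chazarain's theorem on distribution semigroups~\cite{chaz}; see also \cite[Chapter~8]{fatt}.

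\begin{theorem}\label{thm:Chaz}
Suppose that $R(\lambda)$ exists and is bounded by a polynomial in $|\lambda|$ in a region $\Im\lambda\geqslant C\log(2+|\lambda|)$. Then for each initial value in $\bigcap_n\mathop{\rm dom}P^n=H^\infty$ the equation~\eqref{eq:P} has a unique solution in $C^1([0,\infty);H^\infty)$.
\end{theorem}

Below, constants may depend on $P$ and on an integer $N$ introduced in Lemma~\ref{lem:rho}. They never depend on points of the line or on the frequency.

\section{Gauging of the coefficients}\label{sec:gauge}

An equation~\eqref{eq:general} can be written as $u_t+i\sum a_jD^ju=0$ with real $a_r$. The change of variable $\tilde x=\int_0^x|a_r|^{-1/r}\dd z$ preserves all the spaces $H^m$ and gives $a_r=\pm1$. The sign is reversed by $x\mapsto-x$ if $r$ is odd and by $u\mapsto\bar u$ if $r$ is even. The direction of time is not affected, so the class~\eqref{eq:general} reduces to its subclass~\eqref{eq:P}.

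The remaining coefficients are gauged by multipliers depending on a complex parameter $\kappa$ with $|\kappa|\geqslant1$.

\begin{lemma}\label{lem:rho}
There is a unique sequence $\rho_0,\rho_1,\ldots\in\B$ with the following property. For each $N\geqslant0$ the functions
\[
\chi_N(x,\kappa)=\kappa+\sum_{j=0}^N\rho_j(x)\kappa^{-j},\qquad
\psi_N(x,\kappa)=\exp\Big(i\int_0^x\chi_N(z,\kappa)\dd z\Big)
\]
satisfy $(P-\kappa^r)\psi_N=e_N\psi_N$, where $e_N$ is a Laurent polynomial in $\kappa$ over $\B$ of degree at most $r-2-N$. Moreover, for smooth $\theta$,
\begin{equation}\label{eq:conj}
(P-\kappa^r)(\theta\psi_N)=\psi_N\Big(e_N\theta+\sum_{j=1}^rp_jD^j\theta\Big),
\end{equation}
where the $p_j$ are Laurent polynomials in $\kappa$ over $\B$ with $\deg p_j\leqslant r-j$ and $\deg(p_1-r\kappa^{r-1})\leqslant r-2$.
\end{lemma}

\begin{proof}
We have $\psi_N^{-1}\circ P\circ\psi_N=\sum_ja_j(D+\chi_N)^j$. This gives~\eqref{eq:conj} and the degrees of the $p_j$, with $e_N=\sum_ja_j(D+\chi_N)^j1-\kappa^r$. For $0\leqslant j\leqslant N$, the coefficient of $\kappa^{r-1-j}$ in $e_N$ is $r\rho_j$ plus a differential polynomial in $a_0,\dots,a_{r-1},\rho_0,\dots,\rho_{j-1}$ that does not depend on~$N$. Equating these coefficients to zero determines the $\rho_j$ recursively.
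\end{proof}

This is Birkhoff's classical recursion for asymptotic solutions~\cite{birk}. A recursion of the same kind produces the canonical densities in the theory of integrable equations~\cite{chen,here}, and we call the $\rho_j$ the \emph{densities} of $P$. The first one is $\rho_0=-a_{r-1}/r$. Its multiplier is the usual gauge that removes the subleading coefficient. Each further multiplier lowers the degree of $e_N$ by one, and $e_{r-2}$ is bounded.

\begin{definition}
For real $k$ with $|k|\geqslant1$, let $v=v(k)=rk^{r-1}$ be the group velocity. The \emph{gain} from $y$ to $x$ and the \emph{maximal gain} are
\begin{gather*}
g(k;y,x)=-\sum_{j=0}^{r-2}k^{-j}\int_y^x\Im\rho_j(z)\dd z,\\
\Gamma(k)=\sup\{g(k;y,y+vt)\mid y\in\R,\ 0\leqslant t\leqslant1\}.
\end{gather*}
\end{definition}

Clearly $0\leqslant\Gamma(k)\leqslant C|k|^{r-1}$, so only large $|k|$ matter. Since the gain is additive along the line,
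\begin{equation}\label{eq:subadd}
g(k;y,y+vt)\leqslant(1+t)\Gamma(k)\quad\text{for all }t\geqslant0.
\end{equation}

From now on $N\geqslant r-2$. We omit the index $N$ when it is fixed, and put
\[
M=1+2\sup\{|\chi(x,\kappa)-\kappa|\mid x\in\R,\ |\kappa|\geqslant1\}.
\]
We always write $\kappa=k+i\eta$ with real $k$ and $\eta$, and $\gamma=\Im\kappa^r$. If $|\eta|\leqslant M$ and $|k|$ is large, then $\chi(x,\kappa)=\chi(x,k)+i\eta+O(\eta k^{-2})$ and $\chi(x,k)=\chi_{r-2}(x,k)+O(|k|^{1-r})$. Hence, for $t\geqslant0$,
\begin{gather}
\gamma=v\eta\,\big(1+O(k^{-2})\big),\label{eq:gamma}\\
\log\left|\frac{\psi(y+vt,\kappa)}{\psi(y,\kappa)}\right|=g(k;y,y+vt)+O(t)-\gamma t\big(1+O(k^{-2})\big).\label{eq:modulus}
\end{gather}

\section{Necessary conditions}\label{sec:nec}

In both proofs of this section $|k|$ is large and we take $v>0$. For $v<0$ one only has to interchange left and right. The solution operator is denoted by $S(t)$.

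\begin{proposition}\label{pro:necL2}
If the equation~\eqref{eq:P} is forward well posed in $L^2$, then $\Gamma$ is bounded.
\end{proposition}

\begin{proof}
Let $\|S(t)\|\leqslant C_0$ for $0\leqslant t\leqslant1$. Take $N=r-1$ and $\psi=\psi(\cdot,k)$, so that $e_N=O(|k|^{-1})$. A wave packet only detects averages of $|\psi|$, and we pass to pointwise values by induction on the length scale. Put
\[
B_n=\sup\{|\psi(x)/\psi(y)|\mid0\leqslant x-y\leqslant|k|^{n/2}\},\qquad n=0,\dots,2r-2.
\]
The derivative of $\log|\psi|$ is bounded uniformly in $k$. Therefore all $B_n$ are finite, and $B_0$ is bounded uniformly in $k$.

Suppose that $B_{n-1}$ is bounded for large $|k|$. Let $L=|k|^{(n-1)/2}$ and $L\leqslant x-y\leqslant|k|^{n/2}$. Fix $\theta\in C_c^\infty((0,1))$ with $\|\theta\|=1$, and set
\[
w(t,z)=e^{-ik^rt}\,\psi(z)\,\theta\Big(\frac{z-y-vt}L\Big),\qquad0\leqslant t\leqslant t_0=\frac{x-y-L}v.
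\]
The support of $w(t)$ moves from $[y,y+L]$ to $[x-L,x]$, and hence
\[
\|w(0)\|\leqslant\sqrt L\,B_{n-1}|\psi(y)|,\qquad\|w(t_0)\|\geqslant\sqrt L\,|\psi(x)|/B_{n-1}.
\]
In $w_t+iPw$, the time derivative of the cutoff cancels the leading part of the term with $p_1$ in~\eqref{eq:conj}. Thus
\[
\|w_t+iPw\|\leqslant C\big(|k|^{-1}+|k|^{r-2}/L\big)\sqrt L\,B_n|\psi(y)|.
\]
We have $t_0\leqslant1$ and $t_0\leqslant L|k|^{3/2-r}$. Duhamel's formula now gives
\[
|\psi(x)/\psi(y)|\leqslant C_0B_{n-1}^2+C|k|^{-1/2}B_{n-1}B_n.
\]
This also holds for $0\leqslant x-y\leqslant L$, because $C_0\geqslant1$ and $B_{n-1}\geqslant1$. Taking the supremum, we obtain $B_n\leqslant2C_0B_{n-1}^2$ for large $|k|$.

After $2r-2$ steps we find that $B_{2r-2}$ is bounded. By~\eqref{eq:modulus}, $\Gamma(k)\leqslant r\log B_{2r-2}+C$.
\end{proof}

\begin{proposition}\label{pro:necH}
If the equation~\eqref{eq:P} is forward well posed in $H^\infty$, then $\Gamma(k)\leqslant C\log(2+|k|)$.
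\end{proposition}

\begin{proof}
By the closed graph theorem there is an integer $m\geqslant0$ such that $\|S(t)w\|\leqslant C\|w\|_m$ for $0\leqslant t\leqslant1$ and $w\in H^\infty$. By uniqueness $S(t)$ commutes with $P$. Integrating the derivative of $e^{-i\lambda s}S(1-s)w$ over $0\leqslant s\leqslant1$, we get
\begin{equation}\label{eq:apriori}
\|w\|\leqslant Ce^{-\Im\lambda}\|w\|_m+C\|(P-\lambda)w\|_m\quad\text{for }\Im\lambda\geqslant0.
\end{equation}

Take $N=r+m-1$, $\lambda=\kappa^r$ and $\psi=\psi(\cdot,\kappa)$, where
\[
\eta_0\leqslant\eta\leqslant M,\qquad\eta_0=2(m+1)v^{-1}\log|k|.
\]
Then $e^{-\gamma}\leqslant|k|^{-m-1}$ by~\eqref{eq:gamma}, and $e_N$ and its derivatives are $O(|k|^{-m-1})$. Substitute $w=\theta\psi$ into~\eqref{eq:apriori} and use~\eqref{eq:conj}. The terms on the right in which $\theta$ is not differentiated are $O(|k|^{-1})\|\theta\psi\|$ and can be absorbed. Consequently
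\begin{equation}\label{eq:Hardy}
\|\theta\psi\|\leqslant C|k|^{m+r}\sum_{j=1}^{m+r}\|\theta^{(j)}\psi\|.
\end{equation}

Call a value $\eta\in[\eta_0,M]$ \emph{good} if $\psi$ is bounded on $[0,\infty)$. The value $M$ is good, since $|\psi|$ then decreases. For a good $\eta$ we may take $\theta(x)=\theta_0(x-y)e^{-\varepsilon(x-y)}$, where $0<\varepsilon\leqslant1$ and the smooth function $\theta_0$ equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The sum in~\eqref{eq:Hardy} is then at most $C|\psi(y)|+C\varepsilon\|\theta\psi\|$. We absorb the last term for small $\varepsilon$ and let $\varepsilon\to0$, which yields
\[
\Phi(y):=\int_y^\infty|\psi|^2\dd x\leqslant Q|\psi(y)|^2=-Q\,\Phi'(y),\qquad Q=C|k|^{2(m+r)}.
\]
Also $|\psi(x)|^2\leqslant C\Phi(x)$, because $\log|\psi|$ has a uniformly bounded derivative. Therefore
\begin{equation}\label{eq:decay}
|\psi(x)|^2\leqslant CQ\,e^{-(x-y)/Q}|\psi(y)|^2\quad\text{for }x\geqslant y.
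\end{equation}

Changing $\eta$ by at most $1/(4Q)$ changes the derivative of $\log|\psi|$ by at most $1/(2Q)$. By~\eqref{eq:decay}, every value in $[\eta_0,M]$ within this distance of a good one is good. As $Q$ does not depend on $\eta$, the value $\eta_0$ is good. For this value, \eqref{eq:decay} and~\eqref{eq:modulus} give $\Gamma(k)\leqslant C\log|k|$.
\end{proof}

\section{Resolvent estimates}\label{sec:res}

The gauge reduces $P-\kappa^r$, up to a small error, to the $r$ first-order operators $D-\chi(\cdot,\zeta\kappa)$, where $\zeta$ runs through the $r$th roots of unity. We begin with their inverses
\[
G_\kappa=(D-\chi(\cdot,\kappa))^{-1}\colon L^2\to H^1.
\]
All operator norms are taken in $L^2$, and $K$ denotes a sufficiently large constant.

\begin{lemma}\label{lem:G}
Let $|\kappa|\geqslant K$ and $\gamma>0$.

{\rm(a)} If $|\eta|\geqslant M$, then $G_\kappa$ exists, $\|G_\kappa f\|\leqslant2\|(D-\kappa)^{-1}f\|$ and $\|G_\kappa\|\leqslant2r|\kappa|^{r-1}/\gamma$.

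{\rm(b)} If $|\eta|<M$ and $\gamma\geqslant K(1+\Gamma(k))$, then $G_\kappa$ exists, $\|G_\kappa\|\leqslant2re^{\Gamma(k)}|\kappa|^{r-1}/\gamma$, and
\begin{equation}\label{eq:Green}
G_\kappa f(x)=i\mathop{\rm sgn}(v)\int_{v(x-y)>0}\frac{\psi(x,\kappa)}{\psi(y,\kappa)}f(y)\dd y.
\end{equation}
\end{lemma}

\begin{proof}
Part (a) follows by a Neumann series, since $\|(D-\kappa)^{-1}\|=1/|\eta|$, $|\chi-\kappa|\leqslant M/2$ and $\gamma\leqslant r|\kappa|^{r-1}|\eta|$.

In (b), formulas \eqref{eq:subadd} and~\eqref{eq:modulus} bound the modulus of the kernel at $x-y=vt$ by $e^{\Gamma(k)-\gamma t/2}$. Thus~\eqref{eq:Green} is a right inverse of $D-\chi$ with the stated norm. The same bound shows that $\psi\notin L^2$, so $D-\chi$ is injective.
\end{proof}

\begin{lemma}\label{lem:reduction}
There are functions $c_{\zeta n}(x)$, $n\geqslant0$, and a constant $C_1$ with $\sup|c_{\zeta n}|\leqslant C_1^{n+1}$ such that the following holds. Suppose that $|\kappa|\geqslant K$ and that all the $G_{\zeta\kappa}$ exist and have norms at most $|\kappa|^{N+1}/K$. Then $R(\kappa^r)$ exists, and
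\begin{gather*}
\|R(\kappa^r)f\|\leqslant C|\kappa|^{1-r}\sum_\zeta\sum_{n\geqslant0}|\kappa|^{-n}\|G_{\zeta\kappa}(c_{\zeta n}f)\|,\\
\|R(\kappa^r)^\T f\|\leqslant C|\kappa|^{1-r}\sum_\zeta\|G_{\zeta\kappa}^\T f\|.
\end{gather*}
\end{lemma}

\begin{proof}
Define a matrix $V(x,\kappa)$ by
\[
D^l\psi(x,\zeta\kappa)=\kappa^lV_{l\zeta}\,\psi(x,\zeta\kappa),\qquad l=0,\dots,r-1.
\]
It is a polynomial in $\kappa^{-1}$ over $\B$ whose constant term is the Vandermonde matrix $(\zeta^l)$. So $V$ is invertible for large $|\kappa|$. The last column $c$ of $V^{-1}$ has entries $c_\zeta=\sum_nc_{\zeta n}\kappa^{-n}$, and Cauchy's estimates bound the $c_{\zeta n}$ as required.

For $u\in H^r$ define $w=(w_\zeta)\in(H^1)^r$ by $D^lu=\kappa^l\sum_\zeta V_{l\zeta}w_\zeta$. In particular, $u=\mathbf1^\T w$, where $\mathbf1$ is the column of ones. By variation of constants, solutions $u\in H^r$ of $(P-\kappa^r)u=f$ correspond bijectively to solutions $w\in(H^1)^r$ of
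\[
\big(D-\chi(\cdot,\zeta\kappa)\big)w_\zeta=\kappa^{1-r}c_\zeta\Big(f-\sum_{\zeta'}e_N(\cdot,\zeta'\kappa)w_{\zeta'}\Big).
\]
This system reads $w=\mathbf G(\kappa^{1-r}cf-Ew)$, where $\mathbf G=\mathop{\rm diag}(G_{\zeta\kappa})$ and $E$ is a matrix function of size $O(|\kappa|^{-N-1})$. For large $K$ we have $\|\mathbf G\|\,\|E\|\leqslant1/2$, and then
\[
R(\kappa^r)=\kappa^{1-r}\,\mathbf1^\T(1+\mathbf GE)^{-1}\mathbf G\,c=\kappa^{1-r}\,\mathbf1^\T\mathbf G(1+E\mathbf G)^{-1}c.
\]
The first expression gives the first estimate. The transpose of the second expression gives the other one.
\end{proof}

These two lemmas suffice for $H^\infty$. For $L^2$ we have to exploit the oscillation of the kernel~\eqref{eq:Green} in $k$. The difficulty is that the gain is bounded only from above, so the modulus of the kernel can vary very rapidly with $k$. What makes an estimate possible is that the gain is a polynomial of fixed degree in $1/k$.

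\begin{lemma}\label{lem:osc}
For $d\geqslant0$ and $L>0$ there are $\Lambda_*$ and $C$ with the following property. Let $\Lambda\geqslant\Lambda_*$, let $Y$ be an interval, and let
\[
\varphi(y,k)=-ky+\sum_{j=0}^dF_j(y)k^{-j},
\]
where $F_0\colon Y\to\mathbb C$ is continuous and $F_1,\dots,F_d\colon Y\to\mathbb C$ are $L$-Lipschitz. If $\Im\varphi\geqslant0$ on $Y\times[\Lambda/2,2\Lambda]$, then
\[
\int_\Lambda^{3\Lambda/2}\Big|\int_Ye^{i\varphi(y,k)}f(y)\dd y\Big|^2\dd k\leqslant C\int_Y|f|^2\dd y\quad\text{for }f\in L^1(Y)\cap L^2(Y).
\]
\end{lemma}

\begin{proof}
Choose $\beta\in C_c^\infty((\Lambda/2,2\Lambda))$ with $\beta\geqslant0$, $\beta=1$ on $[\Lambda,3\Lambda/2]$ and $\beta^{(j)}=O(\Lambda^{-j})$. The kernel
\[
\mathcal N(y,y')=\int\beta(k)\,e^{i\varphi(y,k)}\,\overline{e^{i\varphi(y',k)}}\dd k
\]
is Hermitian. By Schur's test it is enough to bound $\int_Y|\mathcal N(y,y')|\dd y'$ uniformly in~$y$.

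Fix $y$, and put
\[
p(k)=\Im\varphi(y,k)\geqslant0,\qquad q(k)=i\,\overline{\varphi(y,k)}-i\,\overline{\varphi(y',k)}.
\]
The integrand equals $\beta e^{-2p}e^q$, and $|e^q|\leqslant e^p$ because $\Im\varphi(y',k)\geqslant0$. The Lipschitz condition gives $q'=-i(y-y')(1+O(\Lambda^{-2}))$ and $q^{(j)}=O(|y-y'|\Lambda^{-1-j})$ for $j=2,3$. Hence, for large $\Lambda$,
\[
|(1/q')^{(j)}|\leqslant C|y-y'|^{-1}\Lambda^{-j},\qquad j=0,1,2.
\]

We split the integral according to the size of $p$. Take $\theta\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\theta(\cdot-n)=1$. For $n\geqslant0$, the set $\{k\in[\Lambda/2,2\Lambda]\mid p(k)\leqslant n+1\}$ has at most $d+1$ components. For each component $J$ of positive length, the function
\[
h=\beta\,\theta(p-n)\,e^{-2p}\,1_J
\]
is smooth and supported in the interior of $J$. These functions add up to $\beta e^{-2p}$ and do not depend on $y'$.

Markov's inequality for polynomials, applied in the variable $1/k$, gives $|p^{(j)}|\leqslant C(n+1)|J|^{-j}$ on $J$ for $j=1,2$. Since $p\geqslant n-1$ on the support of~$h$,
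\[
|h^{(j)}e^q|\leqslant Ce^{-n}(n+1)^j|J|^{-j},\qquad j=0,1,2.
\]
Estimating directly, or after two integrations by parts, and using $|J|\leqslant2\Lambda$, we obtain
\[
\Big|\int he^q\dd k\Big|\leqslant Ce^{-n}|J|\min\Big\{1,\frac{(n+1)^2}{|J|^2|y-y'|^2}\Big\}.
\]
The integral of the right-hand side over $y'\in\R$ is at most $C(n+1)e^{-n}$, whatever the length of $J$. It remains to sum over $J$ and $n$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $N=r-2$ and $\Gamma_*=\sup\Gamma<\infty$. Then there is $\gamma_0>0$ such that
\begin{equation}\label{eq:square}
\int_\R\ \sum_{\kappa^r=\tau+i\gamma}|\kappa|^{2-2r}\|G_\kappa f\|^2\dd\tau\leqslant\frac C\gamma\|f\|^2
\end{equation}
for all $\gamma\geqslant\gamma_0$ and $f\in L^2$. The same holds with $G_\kappa^\T$ in place of $G_\kappa$.
\end{lemma}

\begin{proof}
We have $|\kappa|^r\geqslant\gamma\geqslant\gamma_0$. So for large $\gamma_0$ all the roots are large and Lemma~\ref{lem:G} applies to them.

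\medskip\noindent\textbf{1.} \emph{Roots with $|\eta|\geqslant M$.}
Considering the cases $|\xi|\leqslant2|\kappa|$ and $|\xi|>2|\kappa|$, we see that for real $\xi$
\[
|\kappa|^{1-r}|\xi-\kappa|^{-1}\leqslant C\big(|\xi^r-\kappa^r|^{-1}+|\kappa^r|^{-1}\big).
\]
The square of either term in the brackets has integral $\pi/\gamma$ with respect to $\tau$. Lemma~\ref{lem:G}(a) and Plancherel's theorem give the required bound.

\medskip\noindent\textbf{2.} \emph{Parameterization of the other roots.}
For each large $|k|$, the function $\Im(k+i\eta)^r$ is monotone in $\eta\in(-M,M)$. The remaining roots therefore form a graph $\kappa=k+i\eta(k)$ over a set $\mathcal K\subset\R$. On this graph $\eta'(k)=O(|k|^{-1})$, so $|\mathrm d\tau|\leqslant C|k|^{r-1}\dd k$. We have to prove that
\begin{equation}\label{eq:goal}
\int_{\mathcal K}|k|^{1-r}\|G_\kappa f\|^2\dd k\leqslant\frac C\gamma\|f\|^2.
\end{equation}
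We treat $k>0$; for $k<0$ only signs change.

Fix a small $\delta\in(0,1/2)$ and put
\[
\Lambda_n=(1+\delta)^n,\qquad I_n=\mathcal K\cap[\Lambda_n,\Lambda_{n+1}),\qquad\eta_n=\gamma/v(\Lambda_n).
\]
By~\eqref{eq:gamma} we may assume that $|\eta(k)-\eta_n|\leqslant\eta_n/10$ on $I_n$. Let $\Pi_n$ be the Fourier projection onto $[\Lambda_n/2,2\Lambda_n]$. Then $\sum_n\|\Pi_nf\|^2\leqslant C\|f\|^2$. For $k\in I_n$ we split $f$ into $(1-\Pi_n)f$ and $\Pi_nf$.

\medskip\noindent\textbf{3.} \emph{Frequencies far from $k$.}
We can write $(1-\Pi_n)f=(D-k)^rw$, where $\|(D-k)^jw\|\leqslant Ck^{j-r}\|f\|$ for $0\leqslant j\leqslant r$. The function $\chi-k$ and its derivatives are uniformly bounded. Division with remainder thus gives
\[
(D-k)^r=(D-\chi)\circ\sum_{j=0}^{r-1}q_j(D-k)^j+b
\]
with uniformly bounded smooth functions $q_j$ and $b$. Since $\|G_\kappa\|\leqslant Ck^{r-1}$, it follows that $\|G_\kappa(1-\Pi_n)f\|\leqslant Ck^{-1}\|f\|$. On $\mathcal K$ we have $\gamma\leqslant Ck^r$. Hence the total contribution to~\eqref{eq:goal} is at most $C\|f\|^2\int_{\mathcal K}|k|^{-r-1}\dd k\leqslant C\|f\|^2/\gamma$.

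\medskip\noindent\textbf{4.} \emph{Frequencies close to $k$.}
Fix $x$. For $y<x$ put $s=\eta_n(x-y)$, $F_j(y)=\int_y^x\rho_j\dd z$ and
\[
\varphi(y,k)=-ky+\sum_{j=0}^{r-2}F_j(y)k^{-j}+i\Big(\Gamma_*+\frac s{10}\Big).
\]
For all $k\in[\Lambda_n/2,2\Lambda_n]$, the inequality~\eqref{eq:subadd} gives $g(k;y,x)\leqslant\Gamma_*(1+2^{r-1}s/\gamma)$. So $\Im\varphi\geqslant0$ if $\gamma_0$ is large, and Lemma~\ref{lem:osc} applies to $\varphi$ on $Y=(-\infty,x)$.

Up to a factor of modulus $e^{\Gamma_*}$ that does not depend on $y$, the kernel in~\eqref{eq:Green} equals
\[
e^{i\varphi(y,k)}\,e^{-9s/10}\exp\sum_{j=0}^{r-2}X_j(y)Z_j(k).
\]
Here $X_0=s$ and $Z_0=1-\eta/\eta_n$, while $X_j=\eta_nF_j$ and $Z_j=i(\kappa^{-j}-k^{-j})/\eta_n$ for $j\geqslant1$. For $j\geqslant1$ we have $|X_j|\leqslant Cs$ and $Z_j=O(\Lambda_n^{-2})$ on $I_n$. Hence
\[
\sum_{j=0}^{r-2}\sup_Y\frac{|X_j|}s\ \sup_{I_n}|Z_j|\leqslant\frac15.
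\]
Expand the last exponential into a power series. Each monomial is a function of $y$ times a function of $k$, so Lemma~\ref{lem:osc} applies term by term. For any $w\in L^2$ we obtain
\begin{align*}
\Big(\int_{I_n}|G_\kappa w(x)|^2\dd k\Big)^{1/2}
&\leqslant C\sum_{l\geqslant0}\frac{5^{-l}}{l!}\big\|s^le^{-9s/10}w\big\|_{L^2(Y)}\\
&\leqslant C\big\|e^{-2s/5}w\big\|_{L^2(Y)},
\end{align*}
where we used $s^le^{-s/2}\leqslant2^ll!$. Squaring and integrating over $x$ gives
\[
\int_{I_n}k^{1-r}\|G_\kappa w\|^2\dd k\leqslant\frac{C\Lambda_n^{1-r}}{\eta_n}\|w\|^2\leqslant\frac C\gamma\|w\|^2.
\]
Taking $w=\Pi_nf$ and summing over $n$ completes the proof of~\eqref{eq:square}.

\medskip\noindent\textbf{5.} \emph{The transpose.}
Lemma~\ref{lem:G} and Steps~1--4 use only that the $\rho_j$ belong to $\B$ and that the associated function $\Gamma$ is bounded. Conjugation by the reflection $x\mapsto-x$ turns $G_\kappa^\T$ into the operator $G_\kappa$ built from the functions $\rho_j(-x)$. These functions have the same maximal gain, so~\eqref{eq:square} holds for $G_\kappa^\T$ as well.
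\end{proof}

\section{Classification}\label{sec:class}

\begin{theorem}\label{thm:main}
Let $r\geqslant2$. The equation~\eqref{eq:P} is

{\rm(i)} forward well posed in $L^2$ if and only if $\Gamma$ is bounded;

{\rm(ii)} forward well posed in $H^\infty$ if and only if $\Gamma(k)\leqslant C\log(2+|k|)$ for some $C$ and all $|k|\geqslant1$.
\end{theorem}

\begin{proof}
Necessity is Propositions~\ref{pro:necL2} and~\ref{pro:necH}.

Let $\Gamma$ be bounded and take $N=r-2$. Let $\lambda=\tau+i\gamma$ with $\gamma\geqslant\gamma_0$, where $\gamma_0$ is large, and let $\kappa$ be the principal $r$th root of $\lambda$. Lemma~\ref{lem:G} gives $\|G_{\zeta\kappa}\|\leqslant C|\kappa|^{N+1}/\gamma$, so Lemma~\ref{lem:reduction} applies and $R(\lambda)$ exists. We may assume that $|\kappa|\geqslant2C_1$. By Minkowski's inequality and Lemma~\ref{lem:square},
\[
\Big(\int_\R\|R(\lambda)f\|^2\dd\tau\Big)^{1/2}\leqslant\frac C{\sqrt\gamma}\sum_\zeta\sum_{n\geqslant0}(2C_1)^{-n}\|c_{\zeta n}f\|\leqslant\frac C{\sqrt\gamma}\|f\|.
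\]
The same two lemmas give this bound for $R(\lambda)^\T$. Theorem~\ref{thm:GSF} proves (i).

Now let $\Gamma(k)\leqslant C_2\log(2+|k|)$ and take $N\geqslant r-1+C_2$. If $C$ is large and $\Im\kappa^r\geqslant C\log(2+|\kappa|^r)$, then Lemma~\ref{lem:G} gives $\|G_{\zeta\kappa}\|=O(|\kappa|^N)$. By Lemma~\ref{lem:reduction} the resolvent exists and is polynomially bounded in this region. Theorem~\ref{thm:Chaz} proves (ii).
\end{proof}

\begin{corollary}\label{cor:two}
The equation~\eqref{eq:P} is two-sided well posed in $L^2$ if and only if there is a constant $C$ such that, for all $x,y\in\R$,
\begin{equation}\label{eq:TM}
\Big|\int_y^x\Im\rho_j(z)\dd z\Big|\leqslant C(1+|x-y|)^{j/(r-1)},\qquad j=0,\dots,r-2.
\end{equation}
It is two-sided well posed in $H^\infty$ if and only if these inequalities hold with the additional factor $\log(2+|x-y|)$ on the right.
\end{corollary}

\begin{proof}
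The substitution $u(t,x)\mapsto\overline{u(-t,-x)}$ reverses time, preserves the class~\eqref{eq:P} and replaces $\rho_j(x)$ by $\overline{\rho_j(-x)}$. Hence the criterion for the backward problem is obtained by taking $-1\leqslant t\leqslant0$ in the definition of $\Gamma$. Since $g(k;y,x)=-g(k;x,y)$, two-sided well-posedness in $L^2$ is equivalent to
\begin{equation}\label{eq:both}
|g(k;y,x)|\leqslant C\quad\text{whenever }|k|\geqslant1,\ |x-y|\leqslant r|k|^{r-1}.
\end{equation}
Clearly \eqref{eq:TM} implies~\eqref{eq:both}.

Conversely, put $\ell=1+|x-y|$ and evaluate~\eqref{eq:both} at $k=n\ell^{1/(r-1)}$ for $n=1,\dots,r-1$. The values of $g$ are obtained from the numbers $\ell^{-j/(r-1)}\int_y^x\Im\rho_j\dd z$ by the fixed matrix $(-n^{-j})$. Up to sign this is a Vandermonde matrix, so it is invertible and \eqref{eq:TM} follows. The argument for $H^\infty$ is the same, with $C\log(2+|k|)$ in~\eqref{eq:both}.
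\end{proof}

Adding the derivative of a function from $\B$ to a density changes $\Gamma$ by a bounded amount. The densities are therefore needed only modulo such derivatives. To compute them, pass to the reduced operator
\[
\sum_{j=0}^ra_j(D+\rho_0)^j=D^r+b_2D^{r-2}+b_3D^{r-3}+\dots+b_r,
\]
whose densities are $0,\rho_1,\rho_2,\dots$. Give $b_l$ the weight $l$ and $D$ the weight one. Then $\rho_j$ is homogeneous of weight $j+1$. Its derivative-free part is the coefficient of $\kappa^{-j}$ in the root $\chi\sim\kappa$ of the algebraic equation $\chi^r+b_2\chi^{r-2}+\dots+b_r=\kappa^r$. Every monomial of weight at most five that contains a derivative is a total derivative. This gives Table~\ref{tab}, which contains all the conditions for $r\leqslant6$.

\begin{table}[!ht]
\caption{The first densities, modulo derivatives of functions from $\B$. An equation of order $r$ is subject to the conditions with $j\leqslant r-2$.}\label{tab}
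\begin{center}\def\arraystretch{1.5}
\begin{tabular}{|c|l|c|}\hline
$j$ & \hfil$-r\rho_j$ & exponent in~\eqref{eq:TM}\\\hline
0 & $a_{r-1}$ & $0$\\
1 & $b_2$ & $1/(r-1)$\\
2 & $b_3$ & $2/(r-1)$\\
3 & $b_4-\frac{r-3}{2r}\,b_2^2$ & $3/(r-1)$\\
4 & $b_5-\frac{r-4}{r}\,b_2b_3$ & $4/(r-1)$\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{remark}
For $r=2$, Corollary~\ref{cor:two} gives the conditions of Mizohata and Ichinose. For $r=3$ it involves the functions $a_2$ and $a_1-\frac13a_2^2$ with the exponents $0$ and $\frac12$, as in~\cite{tara95,tara97}. For $r=4$ it involves
\[
a_3,\qquad a_2-\tfrac38a_3^2,\qquad a_1-\tfrac12a_2a_3+\tfrac18a_3^3
\]
with the exponents $0$, $\frac13$ and $\frac23$, as in~\cite{mizu,tara11}.
\end{remark}

\begin{remark}
The forward criterion does not split into conditions on separate densities. Consider
\[
u_t=u_{xxx}+\alpha(x)u_{xx}-i\beta(x)u_x
\]
with real $\alpha,\beta\in\B$. Here $3g(k;y,x)=\int_y^x(\beta/k-\alpha)\dd z+O(1)$. Maximizing over the admissible $k$, we find that the equation is forward well posed in $L^2$ if and only if, for some $C$,
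\[
\Big|\int_y^x\beta\dd z\Big|\leqslant\sqrt{\frac{x-y}3}\,\Big(C+\int_y^x\alpha\dd z\Big)\quad\text{whenever }x-y\geqslant3.
\]
For $\alpha=0$ this is Tarama's condition, and for $\beta=0$ it is a bound on the accumulated anti-diffusion, cf.~\cite{akhu}. In general it says exactly how much diffusion is needed to compensate the first-order term.
\end{remark}

\begin{remark}
Let $P=D^r+i(1+x^2)^{-\sigma/2}D^l$ with $1\leqslant l\leqslant r-1$ and $\sigma\geqslant0$. The first nonzero density is $\rho_{r-1-l}=-i(1+x^2)^{-\sigma/2}/r$, and the later ones are $O(|x|^{-\sigma})$. By Corollary~\ref{cor:two}, two-sided well-posedness in $H^\infty$ holds exactly when $\sigma\geqslant l/(r-1)$. Thus each of the decay rates assumed in~\cite{asca12} for the imaginary parts of the coefficients is optimal. The threshold in $L^2$ is the same, except that $l=r-1$ requires $\sigma>1$.
\end{remark}

\begin{remark}
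Suppose that the coefficients have a common period, and let $\mu_j$ be the mean value of $\Im\rho_j$. Then
\[
\Gamma(k)=\max\Big\{0,-r\sum_{j=0}^{r-2}\mu_jk^{r-1-j}\Big\}+O(1).
\]
Forward well-posedness in $L^2$ and in $H^\infty$ are then equivalent. They hold if and only if the polynomial $\sum_j\mu_jk^{r-1-j}$ is bounded from below on $\R$.
\end{remark}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} and Corollary~\ref{cor:two} characterize, for every order, the equations of the class~\eqref{eq:general} that are well posed in $L^2$ or in $H^\infty$. Only the imaginary parts of the $r-1$ densities enter the answer.

A gauge can serve directly as a change of unknown in an $L^2$ energy estimate when it is bounded and has a bounded inverse. This fails as soon as the equation is dissipative. We have instead applied the gauge to the resolvent equation, where the frequency is a number and no pseudodifferential calculus is required. Lemma~\ref{lem:osc} then yields the $L^2$ estimate from an upper bound on the gain alone.

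The passage to the resolvent uses that the coefficients do not depend on~$t$. Time-dependent coefficients are not covered by our results, nor are leading coefficients that degenerate or are not purely dispersive. The reduction to first-order equations in Lemma~\ref{lem:reduction} is specific to one space dimension.

\end{document}
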